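\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{indentfirst}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hh}{\hat{h}}
\newcommand{\hF}{h_{\mathrm{F}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Pencils of curves on $\PP^1\times\PP^1$ and points of very small height on Jacobians}
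\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the constant in the Lang--Silverman conjecture cannot depend polynomially on the dimension. For every large $g$, there are infinitely many curves of genus $g$ over $\Q$ whose Jacobian is absolutely simple and has a rational point of infinite order with canonical height at most $\exp(-\frac13(g\log g)^{1/3})$ times its Faltings height. The same decay occurs over $\CC(t)$, where the conjecture is a theorem.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

This paper is concerned with the size of the constant in a conjecture of Lang \cite{lang78} and Silverman \cite{silverman84}. Let $K$ be a number field or the field $\CC(t)$, and let $A$ be an abelian variety over $K$ with a principal polarization. We write $\hF(A)$ for the stable Faltings height of $A$, and $\hh$ for the N\'eron--Tate height of the polarization, that is, half of the canonical height attached to $\Theta+[-1]^*\Theta$ for a theta divisor $\Theta$. Heights over number fields are normalized so as not to depend on the field. We put
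$$
c(g,K):=\inf\frac{\hh(P)}{\max\{\hF(A),1\}},
$$
where $A$ runs through the principally polarized abelian varieties of dimension $g$ over $K$ (non-isotrivial ones if $K=\CC(t)$), and $P$ through the points of $A(K)$ whose multiples are Zariski dense in $A$.

\begin{conjecture}[Lang--Silverman]
\label{conj:LS}
For every $g\geq 1$, one has $c(g,K)>0$.
\end{conjecture}

For $g=1$, Hindry and Silverman \cite{HS} proved this over function fields, and deduced it from Szpiro's conjecture over number fields. Partial results in higher dimension are due to David \cite{david} and Pazuki \cite{pazuki}, among others. Over complex function fields the conjecture has recently been proved by Looper and Yap \cite{LY}. A second proof, by Gao and Gu \cite[Theorem~1.5]{GG}, provides an explicit constant, of the shape
\begin{equation}
\label{eq:GG}
c(g,\CC(t))\geq \exp(-C g^3)
\end{equation}
with $C$ absolute. It is natural to ask whether such a rapid decay is only an effect of the method.

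\begin{question}
\label{question}
Is there a constant $C$ such that $c(g,K)\geq g^{-C}$ for all $g\geq 2$?
\end{question}

Points of small height have mostly been sought on elliptic curves, for instance by Oguiso and Shioda \cite{OS} and by Elkies \cite{elkies}. We know of no earlier examples in which the ratio $\hh(P)/\hF(A)$ decreases faster than every power of $g$.

We answer Question~\ref{question} in the negative, for every $K$. We build a curve over $\Q(t)$ carrying a divisor class whose height is at most a constant times the Faltings height, and which is divisible by many coprime integers at once. The genus is polynomial in the number and the size of these integers, whereas dividing the class divides its height by the square of their product. Each divisibility comes from a function with zeros and poles of high multiplicity. The use of such functions to force relations in a Jacobian is classical: Flynn \cite{flynn} and Lepr\'evost \cite{leprevost} obtained in this way rational torsion points of order quadratic in the genus.

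%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The main result}

In the statements below, curves are smooth, projective and geometrically connected, and $\End(J)$ denotes the ring of endomorphisms of $J$ over an algebraic closure of the base field.

\begin{theorem}
\label{thm:main}
Let $r\geq 1$ and $m\geq 2$ be integers, let $m_1,\dots,m_r$ be pairwise coprime integers between $2$ and $m$, and let $M:=m_1\cdots m_r$. Let $g\geq 60rm^2$.
\begin{enumerate}
\item[1)] There exist a curve of genus $g$ over $\Q(t)$, with Jacobian $J$, and a point $P\in J(\Q(t))$ such that $\End(J)=\Z$ and, the heights being computed over $\CC(t)$,
\begin{equation}
\label{eq:main}
\hF(J)\geq \frac{g}{6},\qquad 0<\hh(P)<\frac{8}{M^2}\,\hF(J).
\end{equation}
\item[2)] There exist infinitely many curves of genus $g$ over $\Q$, pairwise non-isomorphic over $\overline{\Q}$, whose Jacobian $J$ satisfies $\End(J)=\Z$ and has a point $P\in J(\Q)$ for which \eqref{eq:main} holds.
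\end{enumerate}
\end{theorem}

We prove this in \S\ref{sec:end}. The Jacobians in question are absolutely simple and $P$ has infinite order, so the multiples of $P$ are Zariski dense.

\begin{remark}
One can always make a point smaller by dividing it by an integer over an extension $K'/K$. This says something about the dependence of $c(g,K)$ on the field, but Weil restriction does not convert it into a statement about the dimension: a multiple of the resulting point of $\mathrm{Res}_{K'/K}A_{K'}$ lies in the proper abelian subvariety $A$. In Theorem~\ref{thm:main} the division takes place over the ground field.
\end{remark}

\begin{remark}
The curve in 1) has stable reduction away from $t=\infty$. Replacing $t$ by a suitable power $t^N$ makes it semistable everywhere over $\CC(t)$, and multiplies both heights by $N$. Over function fields, the phenomenon is therefore not due to additive reduction.
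\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Decay of the Lang--Silverman constant}

We now take for the $m_i$ the largest powers of the primes $p\leq m$ which do not exceed $m$, so that $M=\mathrm{lcm}(1,\dots,m)$. For example, $m=100$ gives $r=25$ and $M>6\cdot 10^{40}$, hence $c(g,\Q)<10^{-80}$ for all $g\geq 15\cdot 10^6$. Letting $m$ grow with $g$ leads to the following.

\begin{theorem}
\label{thm:decay}
There is an integer $g_0$ such that, for $K$ any number field or $K=\CC(t)$, and for all $g\geq g_0$,
$$
c(g,K)\leq \exp\left(-\tfrac13\,(g\log g)^{1/3}\right).
$$
\end{theorem}

\begin{remark}
Together with \eqref{eq:GG}, this shows that
$$
\left(\tfrac13-o(1)\right)\log g\;\leq\; \log\log\frac{1}{c(g,\CC(t))}\;\leq\; (3+o(1))\log g .
$$
We do not determine the true exponent, and we do not claim that $1/3$ is optimal. Our results are of course compatible with Conjecture~\ref{conj:LS}, in which $g$ is fixed.
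\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proofs}

\subsection{Heights in families}

We first collect the known facts about heights that we need.

\begin{lemma}
\label{lem:heights}
Let $C$ be a curve of genus $g\geq 2$ over $\CC(t)$, with Jacobian $J$.
\begin{enumerate}
\item[1)] Let $X\to\PP^1$ be a smooth projective surface with generic fiber $C$, and let $\mathcal{D}$ be a divisor on $X$ whose restriction $D$ to $C$ has degree $0$. Then $\hh(D)\leq -\mathcal{D}^2/2$.
\item[2)] If $C$ extends to a family of stable curves over $\Aff^1$ with $\nu$ singular fibers, then $\hF(J)\geq \nu/12$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a vertical $\Q$-divisor $\Phi$ such that $\mathcal{D}+\Phi$ is orthogonal to every vertical curve, and one has $2\hh(D)=-(\mathcal{D}+\Phi)^2$; see \cite{hriljac} or \cite{shioda}. Since $\mathcal{D}\cdot\Phi=-\Phi^2$, this is equal to $-\mathcal{D}^2+\Phi^2$. Vertical divisors satisfy $\Phi^2\leq 0$, whence 1).

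Let $B\to\PP^1$ be a cover, of degree $N$ say, over which $C$ has a stable model. The Hodge bundle of this model has degree $N\hF(J)$. By Noether's formula, $12N\hF(J)$ is the sum of the self-intersection of the relative dualizing sheaf and of the thicknesses of the nodes of the fibers. The first term is non-negative \cite{arakelov}. A point of $B$ lying above one of the $\nu$ singular fibers contributes at least its ramification index to the second term, which is therefore at least $N\nu$. This proves 2).
\end{proof}

In the next statement, $h$ is the logarithmic Weil height on $\Q$, and a subscript $s$ denotes specialization at $t=s$, which makes sense for all but finitely many $s\in\Q$.

\begin{theorem}
\label{thm:spec}
Let $A$ be a principally polarized abelian variety over $\Q(t)$, and let $P\in A(\Q(t))$.
\begin{enumerate}
\item[1)] As $h(s)\to\infty$, we have $\hh(P_s)/h(s)\to\hh(P)$ and $\hF(A_s)/h(s)\to\hF(A)$.
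\item[2)] For some $\lambda>0$, the equality $\End(A_s)=\End(A)$ holds for all but $O((\log T)^\lambda)$ integers $s$ with $|s|\leq T$.
\end{enumerate}
\end{theorem}

The first limit is Silverman's theorem \cite[Theorem~B]{silverman83}, and 2) is due to Masser \cite{masser}. The second limit comes from Faltings' comparison theorem \cite[Chapter~V, \S4]{FC}: if $h_\omega$ is a Weil height for the Hodge bundle $\omega$ on the minimal compactification $\mathcal{A}_g^*$, then $\hF=h_\omega+O(\log(2+|h_\omega|))$ on $\mathcal{A}_g(\overline{\Q})$. One applies this along the moduli map $\PP^1\to\mathcal{A}_g^*$, by which $\omega$ pulls back to a class of degree $\hF(A)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Interpolation on a grid}

For integers $k,l\geq 2$, we denote by
$$
\delta(k,l):=\frac{kl-k-l+\gcd(k,l)}{2}
$$
the delta invariant of the plane curve singularity $X^k+Y^l=0$.

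\begin{definition}
\label{dfn:datum}
An \emph{admissible datum} consists of integers $n\geq 3$, $d$ and $e$, pairwise coprime positive integers $m_1,\dots,m_n$, and integers $k_i,l_i\geq 2$ for $1\leq i\leq n$, such that for every $i$
\begin{enumerate}
\item[(a)] $k_i\equiv d$ and $l_i\equiv e\pmod{m_i}$;
\item[(b)] $d\geq k_1+\dots+k_n+nm_i$;
\item[(c)] $e\geq l_i+n$ and $e\geq 2n+3$.
\end{enumerate}
Its \emph{genus} is the integer $(d-1)(e-1)-\sum_i\delta(k_i,l_i)$.
\end{definition}

Until the end of \S\ref{sec:point}, we fix an admissible datum of genus $g\geq 2$. The indices $i$ and $j$ run through $\{1,\dots,n\}$, and we put
$$
a(x):=\prod_i (x-i)^{k_i},\qquad b(y):=\prod_j(y-j).
$$
A polynomial of degree at most $d$ in $x$ and at most $e$ in $y$ is regarded as a section of $\OO(d,e)$ on $\PP^1\times\PP^1$.

\begin{lemma}
\label{lem:grid}
There exist such a polynomial $F\in\Q[x,y]$, constants $\alpha_i\in\Q^\times$, and non-constant polynomials $q_j\in\Q[x]$ without roots in $\{1,\dots,n\}$, with the following properties:
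\begin{enumerate}
\item[1)] $F(x,j)=(x-j)^{k_j}q_j(x)^{m_j}$, and this polynomial has degree exactly $d$;
\item[2)] $F(i,y)=\alpha_i(y-i)^{l_i}$;
\item[3)] $F$ belongs to the ideal generated by $(x-i)^{k_i}$ and $(y-i)^{l_i}$;
\item[4)] the curve $F=0$ in $\PP^1\times\PP^1$ is smooth at the points $(i,\infty)$, and at the points $(\xi,j)$ with $q_j(\xi)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin by making 1) and 2) agree at the points of the grid. For $i\neq j$, let $c_{ij}:=(i-j)^{k_j}(j-i)^{-l_i}$. Choose integers $\varepsilon_j$ congruent to $1$ modulo $m_j$ and to $0$ modulo $m_{j'}$ for $j'\neq j$, and set $\alpha_i:=\prod_{j\neq i}c_{ij}^{\varepsilon_j}$. Then $\alpha_i/c_{ij}$ is an $m_j$-th power in $\Q^\times$ for every $j\neq i$. By (a) and (b), the number $(d-k_j)/m_j$ is an integer and is at least $n$. We can therefore find $q_j\in\Q[x]$ of exactly this degree such that
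$$
q_j(j)=1,\qquad q_j(i)^{m_j}=\alpha_i/c_{ij}\quad (i\neq j).
$$
The polynomials $f_j:=(x-j)^{k_j}q_j^{m_j}$ have degree $d$, and satisfy
\begin{equation}
\label{eq:compatible}
f_j(i)=\alpha_i(j-i)^{l_i}.
\end{equation}

Let $R_i\in\Q[x][y]$ be the polynomial of degree at most $n-2$ in $y$ such that $R_i(x,j)=f_j(x)(j-i)^{-l_i}$ for all $j\neq i$. By \eqref{eq:compatible}, the polynomial $R_i(i,y)$ is the constant $\alpha_i$. The Chinese remainder theorem in $\Q[x]$, applied to each coefficient, provides a polynomial $R(x,y)$ such that
$$
R\equiv (y-i)^{l_i}R_i \pmod{(x-i)^{k_i}}\qquad\text{for every } i,
$$
with $\deg_xR<\deg a$ and, by (c), $\deg_yR<e$. For all $i$ and $j$ we have $R(x,j)\equiv f_j(x)$ modulo $(x-i)^{k_i}$; when $i=j$, both sides are congruent to $0$. Hence $a(x)$ divides $f_j(x)-R(x,j)$.

Let $L_j(y)$ be the Lagrange polynomial of degree $n-1$ which takes the value $1$ at $j$ and vanishes at the other elements of $\{1,\dots,n\}$. For $\kappa\in\Q$, put
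$$
F:=R+\sum_j\big(f_j(x)-R(x,j)\big)L_j(y)+b(y)\sum_i\frac{a(x)}{(x-i)^{k_i-1}}\,(y-i)^{e-n}+\kappa\, a(x)b(y).
$$
The degrees of $F$ are as required, and 1) holds since $b(j)=0$. The second and fourth terms are divisible by $a(x)$. In the third term, the summand of index $i$ (with the factor $b$) is divisible by $(x-i)(y-i)^{l_i}$, and by $(x-i')^{k_{i'}}$ for all $i'\neq i$. So $F$ inherits 2) and 3) from $R$.

The coefficient of $y^e$ in $F$ is $\sum_i a(x)(x-i)^{1-k_i}$. As all $k_i$ are at least $2$, it has a simple zero at each $x=i$, and the curve is smooth at $(i,\infty)$. Finally, if $q_j(\xi)=0$, then $\partial_yF(\xi,j)$ is an affine function of $\kappa$ with slope $a(\xi)b'(j)\neq 0$. Thus 4) holds for all but finitely many $\kappa$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{A Lefschetz pencil}

We fix $F$ as in Lemma~\ref{lem:grid}. Let $V$ be the space of complex polynomials of degree at most $d-\deg a$ in $x$ and at most $e-2n$ in $y$. Both bounds are at least $3$, by (b) and (c). For $G\in V$, we let $\Gamma_G\subset\PP^1\times\PP^1$ be the curve defined by
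$$
F_G:=F+a(x)b(y)^2G.
$$
Let $\Lambda$ be the union of the $2n$ lines $x=i$ and $y=j$, and let $U$ be its complement in $\PP^1\times\PP^1$. The term $ab^2G$ is divisible by $a$ and vanishes to order at least two along $\Lambda$. Therefore every $F_G$ has the four properties of Lemma~\ref{lem:grid}, with the same $q_j$ and $\alpha_i$. In particular $\Gamma_G\cap\Lambda$ consists of the points $(i,i)$ and of the smooth points listed in 4). Moreover, we can write
\begin{equation}
\label{eq:local}
F_G=u\cdot(x-i)^{k_i}+v\cdot(y-i)^{l_i},\qquad u(i,i)=q_i(i)^{m_i}\neq 0,\quad v(i,i)=\alpha_i\neq 0,
\end{equation}
with polynomials $u$ and $v$. So the singularity of $\Gamma_G$ at $(i,i)$ is analytically isomorphic to $X^{k_i}+Y^{l_i}=0$.

These singularities can be resolved simultaneously. Put
$$
\varphi_i:=\frac{(y-i)^{l_i}}{(x-i)^{k_i}},
$$
and let $S\to\PP^1\times\PP^1$ be the sequence of toric blow-ups above the points $(i,i)$ which resolves the indeterminacy of $\varphi_i$ at $(i,i)$. On the exceptional locus above $(i,i)$, the set where $\varphi_i\neq 0,\infty$ is a copy of $\mathbb{G}_m$, on which $\varphi_i$ is an \'etale power map. By \eqref{eq:local}, near this exceptional locus the strict transform $C_G$ of $\Gamma_G$ has the equation $\varphi_i=-u/v$. It is therefore smooth there, and it differs from the total transform by a divisor which does not depend on $G$. Thus the curves $C_G\subset S$ form a flat family over $V$, of arithmetic genus $g$, and all their singular points lie in $U$.

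\begin{proposition}
\label{prop:pencil}
Let $(G_0,G_1)$ belong to a suitable dense Zariski open subset of $V\times V$. Write $C_s:=C_{G_0+sG_1}$ for $s\in\CC$, and let $J$ be the Jacobian of the generic member of this pencil, a curve over $\CC(t)$. Then:
\begin{enumerate}
\item[1)] for every $s\in\CC$, the curve $C_s$ is irreducible, and is either smooth or has one node and no other singularity;
\item[2)] at least $2g$ of the curves $C_s$ are singular;
\item[3)] $\End(J)=\Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
We follow the classical argument of Lefschetz, for which we refer to \cite[Chapters 2 and 3]{voisin}.

The linear system spanned by $F$ and $ab^2V$ has a finite base locus and embeds $U$. By Bertini's theorem its general member is irreducible, and so the smooth curves $C_G$ are connected.

Sections of $\OO(3,3)$ realize arbitrary $2$-jets at one point, and arbitrary $1$-jets at two distinct points. As $ab^2$ does not vanish on $U$, the same holds for the sections $F_G$ at points of $U$. Hence the closed set
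$$
I:=\{(p,G)\in S\times V : p \text{ is a singular point of } C_G\}
$$
is a bundle of affine spaces over $U$, and is irreducible of dimension $\dim V-1$. The pairs for which $p$ is not a node, or is not the only singular point, form a subset of dimension at most $\dim V-2$. It follows that the image $\Delta$ of $I$ in $V$ is an irreducible hypersurface, whose general point corresponds to a curve with exactly one singular point, which is a node.

A general line $\ell=\{G_0+sG_1\}$ meets $\Delta$ transversally, and only at such points. By Zariski's theorem, the map $\pi_1(\ell\setminus\Delta)\to\pi_1(V\setminus\Delta)$ is surjective. Let $H$ be the first rational homology group of a smooth member of the pencil, and let $\Pi$ be the monodromy group acting on $H$. Since $\ell$ is an affine line, $\Pi$ is generated by loops around the points of $\ell\cap\Delta$, one for each point. By the Picard--Lefschetz formula, each of them acts by
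\begin{equation}
\label{eq:PL}
z\longmapsto z+c\,\langle z,\gamma\rangle\,\gamma,
\end{equation}
where $\gamma$ is the corresponding vanishing cycle and $c\neq 0$. These generators are conjugate in $\Pi$, because $\Delta$ is irreducible.

The total space of the pencil is birational to $\PP^1\times\PP^1$, so its smooth compactifications have first Betti number $0$. By the global invariant cycle theorem \cite[Th\'eor\`eme~4.1.1]{deligne} and Poincar\'e duality, $H^\Pi=0$. By \eqref{eq:PL}, this means that the vanishing cycles of our generators span $H$, which gives 2). In particular one of them is non-zero, and by conjugacy they all are. So no node disconnects its fiber, which completes the proof of 1).

Let $\mathcal{V}\subset H$ be the set of images of these vanishing cycles under $\Pi$. The lines $\Q\gamma$, for $\gamma\in\mathcal{V}$, form a single orbit. An element $\psi$ of $\End(J)$ is defined over a finite extension of $\CC(t)$, so it acts on $H$ commuting with a subgroup of finite index of $\Pi$. For each $\gamma\in\mathcal{V}$, it then commutes with a power of \eqref{eq:PL}, hence with $z\mapsto\langle z,\gamma\rangle\gamma$. It follows that, for some $\mu(\gamma)\in\Q$,
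$$
\psi(\gamma)=\mu(\gamma)\gamma\qquad\text{and}\qquad\langle\psi(z),\gamma\rangle=\mu(\gamma)\langle z,\gamma\rangle\quad\text{for all } z\in H.
$$
Thus $\mu(\gamma)=\mu(\gamma')$ whenever $\langle\gamma,\gamma'\rangle\neq 0$. By \eqref{eq:PL}, the span of the $\gamma\in\mathcal{V}$ with a given value of $\mu$ is stable under $\Pi$. If it is non-zero, it contains all of $\mathcal{V}$ and is equal to $H$. So $\psi$ is a rational scalar, which proves 3).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{A highly divisible point}
\label{sec:point}

We choose $G_0$ and $G_1$ with rational coefficients, satisfying the conclusions of Proposition~\ref{prop:pencil}. We also require that the curve $G_1=0$ in $\PP^1\times\PP^1$ be reduced and irreducible, and meet $\Gamma_{G_0}$ at some point $p_0\in U\cap\Aff^2$. This is the case for a general choice.

Let $C$ be the generic member of the pencil. It is a curve of genus $g$ over $\Q(t)$, namely the normalization of the curve
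$$
F_{G_0}(x,y)+t\,a(x)b(y)^2G_1(x,y)=0.
$$
Let $H_x$ and $H_y$ be the divisors of poles of $x$ and $y$ on $C$. Their degrees are $e$ and $d$, so that
$$
D:=eH_y-dH_x
$$
has degree $0$. We use the same letter for its class in the Jacobian $J$ of $C$.

\begin{lemma}
\label{lem:divisible}
There is a point $P\in J(\Q(t))$ such that $m_1\cdots m_n\,P=D$.
\end{lemma}

\begin{proof}
Fix $i$, and let $Z_x$ and $Z_y$ be the divisors of zeros of $x-i$ and $y-i$ on $C$. Then
$$
\dv(\varphi_i)=(l_iZ_y-k_iZ_x)-(l_iH_y-k_iH_x).
$$
We claim that all coefficients of $l_iZ_y-k_iZ_x$ are divisible by $m_i$. At the places above $(i,i)$ they are zero, because $\varphi_i=-u/v$ is a unit there by \eqref{eq:local}. The remaining points of $Z_y$ are the smooth points $(\xi,i)$ with $q_i(\xi)=0$. The coefficient of $Z_y$ at such a point is the multiplicity of $\xi$ as a root of $F(x,i)$, which is a multiple of $m_i$. The only remaining point of $Z_x$ is the smooth point $(i,\infty)$, with coefficient $e-l_i$, and this is a multiple of $m_i$ by (a). The claim follows.

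By (a) again, $l_iH_y-k_iH_x$ is congruent to $D$ modulo $m_i$. Hence $D+\dv(\varphi_i)=m_iD_i$ for some divisor $D_i$ of degree $0$ defined over $\Q(t)$. As the $m_i$ are pairwise coprime, there are integers $c_i$ with $\sum_ic_i\prod_{j\neq i}m_j=1$. We take for $P$ the class of $\sum_ic_iD_i$.
\end{proof}

\begin{lemma}
\label{lem:height}
We have $\hF(J)\geq g/6$ and $0<\hh(D)\leq de$.
\end{lemma}

\begin{proof}
The first inequality follows from Lemma~\ref{lem:heights} and Proposition~\ref{prop:pencil}. Let $X\to\PP^1\times\PP^1$ be a sequence of blow-ups after which $t$ becomes a morphism to $\PP^1$. The pull-back $\mathcal{D}$ of $e\{y=\infty\}-d\{x=\infty\}$ to $X$ restricts to $D$ on the generic fiber, and $\mathcal{D}^2=-2de$. Hence $\hh(D)\leq de$, by Lemma~\ref{lem:heights}.

Since $J$ is simple and not isotrivial, its $\CC(t)/\CC$-trace is zero, and $\hh$ vanishes only on the torsion of $J(\CC(t))$ \cite[Chapter~6, \S5]{lang83}. It remains to show that $D$ has infinite order. Assume that $ND=\dv(f)$ with $N\geq 1$, where $f$ belongs to the function field of $C$ over $\CC(t)$, which is $\CC(x,y)$.

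An irreducible curve in $\PP^1\times\PP^1$ which is not a component of a member of the pencil defines a place of $C$. If the curve meets $\Aff^2$, this place is outside the support of $D$. So the zeros and poles of $f$ on $\Aff^2$ are components of members of the pencil. For $s\in\CC$, the polynomial $F_{G_0+sG_1}$ is irreducible by Proposition~\ref{prop:pencil}, and it is equal to $(s-t)ab^2G_1$ in $\CC(x,y)$. After dividing $f$ by an element of $\CC(t)^\times$, we may therefore write
$$
f=G_1^{\,w}\prod_i(x-i)^{u_i}\prod_j(y-j)^{v_j}
$$
with integer exponents.

We now look at the base points of the pencil. At a place of $C$ above $p_0$, the only factor which is not a unit is $G_1$, and $D$ has coefficient $0$. Hence $w=0$. At the place $(\xi,j)$, where $\xi$ is a root of $q_j$, the only remaining factor which is not a unit is $y-j$, and $D$ has coefficient $0$. Hence $v_j=0$ for all $j$, and $f$ is a function of $x$ alone. But then $f$ has order $0$ at the place defined by the line $y=\infty$, at which $ND$ has coefficient $Ne$. This is a contradiction.
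\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Proof of Theorems~\ref{thm:main} and \ref{thm:decay}}
\label{sec:end}

To reach a prescribed genus, we add two singular points whose modulus is $1$, so that their exponents can be chosen freely.

\begin{lemma}
\label{lem:genus}
Let $r$, $m$, $m_1,\dots,m_r$ and $g$ be as in Theorem~\ref{thm:main}. There is an admissible datum of genus $g$, with $n=r+2$ and moduli $m_1,\dots,m_r,1,1$, such that $de<4g/3$.
\end{lemma}

\begin{proof}
The integers $m_1,\dots,m_r$ are distinct, so $r\leq m-1$ and $n\leq m+1$. Put $e:=2m+5$, and let $d$ be the least integer such that
$$
(d-1)(e-1)\geq g+\tfrac12rm(m+1)+m+1.
$$
As $e-1\leq 4m$ and $g\geq 60rm^2$, we have $d-1\geq 15rm\geq 30$. By minimality,
\begin{equation}
\label{eq:minimal}
(d-1)(e-1)\leq g+\tfrac12rm(m+1)+3m+4\leq g+4rm^2\leq\tfrac{16}{15}\,g.
\end{equation}
Since $e\geq 9$, it follows that $de\leq\frac{31}{30}\cdot\frac98\cdot\frac{16}{15}\,g<\frac43\,g$.

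For $i\leq r$, we choose $k_i$ and $l_i$ between $2$ and $m+1$ satisfying (a). Then $\delta(k_i,l_i)\leq m(m+1)/2$, and the integer
$$
\rho:=(d-1)(e-1)-g-\sum_{i\leq r}\delta(k_i,l_i)
$$
satisfies $m+1\leq\rho\leq\frac12rm(m+1)+3m+4$, by \eqref{eq:minimal}. We have
$$
\delta(2,m+1)\leq m,\qquad \delta(k,m+1)\geq\tfrac12(k-1)m,\qquad \delta(k+1,m+1)-\delta(k,m+1)\leq m.
$$
So there is a largest integer $k\geq 2$ with $\delta(k,m+1)<\rho$. It satisfies $k\leq r(m+1)+10$, and $\rho':=\rho-\delta(k,m+1)$ lies between $1$ and $m$. We set
$$
(k_{r+1},l_{r+1}):=(k,m+1),\qquad (k_{r+2},l_{r+2}):=(2\rho',2).
$$
As $\delta(2\rho',2)=\rho'$, the genus is $g$. Condition (a) is empty for the last two indices. Condition (c) holds because $l_i\leq m+1$ and $n\leq m+1$. Finally,
$$
k_1+\dots+k_n+nm_i\leq \big(2r(m+1)+2m+10\big)+(r+2)m\leq 13rm<d,
$$
which is (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
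We apply the construction of \S\ref{sec:point} to the datum of Lemma~\ref{lem:genus}. It gives a curve $C$ of genus $g$ over $\Q(t)$ with $\End(J)=\Z$, and a point $P\in J(\Q(t))$ with $MP=D$. By Lemma~\ref{lem:height}, we have $\hF(J)\geq g/6$ and
$$
0<\hh(P)=\frac{\hh(D)}{M^2}\leq\frac{de}{M^2}<\frac{4g}{3M^2}\leq\frac{8}{M^2}\,\hF(J).
$$
This proves 1).

We now specialize $t$ to an integer $s$. By Theorem~\ref{thm:spec}, when $|s|\to\infty$ the height $\hF(J_s)$ tends to infinity, and the ratio $\hh(P_s)/\hF(J_s)$ tends to $\hh(P)/\hF(J)$, which lies strictly between $0$ and $8/M^2$. So \eqref{eq:main} holds for $J_s$ and $P_s$ as soon as $|s|$ is large. By the same theorem, $\End(J_s)=\Z$ for infinitely many of these $s$. The corresponding curves $C_s$ have Jacobians of unbounded stable height, so they fall into infinitely many isomorphism classes over $\overline{\Q}$. This proves 2).
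\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Let $m:=\lfloor (g\log g/200)^{1/3}\rfloor$, and let $m_1,\dots,m_r$ be the largest powers of the primes $p\leq m$ not exceeding $m$. When $g\to\infty$, the prime number theorem gives $r\sim m/\log m\sim 3m/\log g$ and $\log M\sim m$. Hence $60rm^2\sim\frac{9}{10}\,g$, and Theorem~\ref{thm:main} applies when $g$ is large. The points it provides have Zariski dense multiples, and $\hF(J)\geq 1$. Therefore
$$
c(g,K)\leq\frac{8}{M^2}=\exp\left(-\big(2\cdot 200^{-1/3}+o(1)\big)(g\log g)^{1/3}\right)
$$
for $K=\CC(t)$ and for $K=\Q$, and hence for every number field. Since $200<6^3$, we have $2\cdot 200^{-1/3}>1/3$, and the result follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{arakelov}
S.~Ju. Arakelov, \emph{Families of algebraic curves with fixed degeneracies}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{35} (1971), 1269--1293.

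\bibitem{david}
S.~David, \emph{Minorations de hauteurs sur les vari\'et\'es ab\'eliennes}, Bull. Soc. Math. France \textbf{121} (1993), 509--544.

\bibitem{deligne}
P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem{elkies}
N.~D. Elkies, \emph{Points of low height on elliptic curves and surfaces, I}, Algorithmic number theory (ANTS VII), Lecture Notes in Comput. Sci. 4076, Springer, 2006, 287--301.

\bibitem{FC}
G.~Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem{flynn}
E.~V. Flynn, \emph{Sequences of rational torsions on abelian varieties}, Invent. Math. \textbf{106} (1991), 433--442.

\bibitem{GG}
Z.~Gao and K.~Gu, \emph{Uniformity in rational torsion and small points on abelian varieties}, arXiv:2608.22285 (2026).

\bibitem{HS}
M.~Hindry and J.~H. Silverman, \emph{The canonical height and integral points on elliptic curves}, Invent. Math. \textbf{93} (1988), 419--450.

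\bibitem{hriljac}
P.~Hriljac, \emph{Heights and Arakelov's intersection theory}, Amer. J. Math. \textbf{107} (1985), 23--38.

\bibitem{lang78}
S.~Lang, \emph{Elliptic curves: Diophantine analysis}, Springer, 1978.

\bibitem{lang83}
S.~Lang, \emph{Fundamentals of Diophantine geometry}, Springer, 1983.

\bibitem{leprevost}
F.~Lepr\'evost, \emph{Torsion sur des familles de courbes de genre $g$}, Manuscripta Math. \textbf{75} (1992), 303--326.

\bibitem{LY}
N.~Looper and J.~W. Yap, \emph{Uniform boundedness of small points on abelian varieties over function fields}, arXiv:2603.23396 (2026).

\bibitem{masser}
D.~W. Masser, \emph{Specializations of endomorphism rings of abelian varieties}, Bull. Soc. Math. France \textbf{124} (1996), 457--476.

\bibitem{OS}
K.~Oguiso and T.~Shioda, \emph{The Mordell--Weil lattice of a rational elliptic surface}, Comment. Math. Univ. St. Pauli \textbf{40} (1991), 83--99.

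\bibitem{pazuki}
F.~Pazuki, \emph{Minoration de la hauteur de N\'eron--Tate sur les surfaces ab\'eliennes}, Manuscripta Math. \textbf{142} (2013), 61--99.

\bibitem{shioda}
T.~Shioda, \emph{Mordell--Weil lattices for higher genus fibration over a curve}, New trends in algebraic geometry, London Math. Soc. Lecture Note Ser. 264, Cambridge Univ. Press, 1999, 359--373.

\bibitem{silverman83}
J.~H. Silverman, \emph{Heights and the specialization map for families of abelian varieties}, J. Reine Angew. Math. \textbf{342} (1983), 197--211.

\bibitem{silverman84}
J.~H. Silverman, \emph{Lower bounds for height functions}, Duke Math. J. \textbf{51} (1984), 395--403.

\bibitem{voisin}
C.~Voisin, \emph{Hodge theory and complex algebraic geometry, II}, Cambridge Univ. Press, 2003.

\end{thebibliography}

\end{document}
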